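# Singularities determine the minimax rate of goodness-of-fit tests in multiresponse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much power a goodness-of-fit test must lose to an infinite-dimensional nuisance function. The null hypothesis confines an $s$-smooth multiresponse regression function of $d$ covariates to the zero set of a known map. The nuisance function then depends on every covariate and cannot be estimated faster than the regression function itself. For a large class of such models we prove that the minimax separation rate is exactly $n^{-2\mu s/\{4\mu s+(2\mu-1)d\}}$, where $\mu$ is the multiplicity of the worst singular point. A model without singular points can be tested at the same rate as a simple hypothesis. Each further unit of multiplicity costs a power of $n$, and the rates approach the estimation rate. The class includes rank restrictions, product restrictions and hypersurfaces with ordinary singular points. The optimal test needs only bounded error variances and, if $s>d/4$, no knowledge or smoothness of the design density. The local likelihood ratio test, in contrast, can be as slow as estimation.

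*Keywords:* goodness of fit; minimax testing; moment matching; nuisance function; rank test; singular model; weak identification

## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X,Y)$ with $X\in[0,1]^d$ and $Y\in R^k$. Let $m(x)=E(Y|X=x)$ be Hölder smooth of order $s$. Many semi-parametric models state that the $k$ regression curves are generated by fewer unknown curves, as in $m(x)=\Psi\{g(x)\}$ with $\Psi$ known. Eliminating the nuisance function $g$ leaves the hypothesis

$$H_0:\ m(x)\in\mathcal S\quad\text{for all }x, \tag{1.1}$$

where $\mathcal S\subset R^k$ is closed and is usually the zero set of a smooth map $F:R^k\to R^p$. A relation between the conditional mean and variance has this form. So do a bound on the rank of a matrix of varying coefficients, and the statement that at each $x$ one of two effects is absent. We measure departures from (1.1) by

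$$\Delta(m)=\Big[\int \operatorname{dist}^2\{m(x),\mathcal S\}\,dx\Big]^{1/2},$$

the $L_2$ distance from $m$ to the measurable functions with values in $\mathcal S$.

There are two benchmarks. A completely specified $m$ can be tested at the rate $n^{-2s/(4s+d)}$ (Ingster (1993)). The same is true of parametric models (Horowitz and Spokoiny (2001), Guerre and Lavergne (2002)) and of composite hypotheses with small entropy (Gayraud and Pouet (2005)). On the other hand, any hypothesis can be tested at the estimation rate $\delta_n=n^{-s/(2s+d)}$. Juditsky and Nemirovski (2002) showed that little more is possible for positivity, monotonicity or convexity.

Chen and Van Keilegom (2009) gave an empirical likelihood test for general multiresponse models with a nuisance function. It detects local alternatives of the same order as when the nuisance function is known. Their theory requires an estimator of $g$ that converges faster than a $d$-dimensional smoother, and no such estimator exists in (1.1). Orthogonal moments relax conditions of this kind; see Escanciano (2026), who treats root-$n$ alternatives in fixed directions. The question remains of when a nuisance function is free of cost, and what it costs otherwise.

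We answer this question for a large class of hypotheses (1.1). The cost does not depend on the number of nuisance curves. It depends on the multiplicity $\mu$ of the worst singular point of $\mathcal S$, and the minimax rate is

$$\rho_{n,\mu}=n^{-2\mu s/\{4\mu s+(2\mu-1)d\}}, \tag{1.2}$$

with no logarithmic factor. The rate $\rho_{n,1}$ is Ingster's, and the exponent tends to that of $\delta_n$ as $\mu\to\infty$. For $s=d=1$ the exponents are $2/5,\ 4/11,\ 6/17,\dots$, with limit $1/3$. For instance, the hypothesis that a matrix-valued regression function has rank at most $r$ has rate $\rho_{n,r+1}$. Among models that are locally smooth images of cones, we also show that the nuisance function is free exactly when $\mathcal S$ is a manifold.

Singular hypotheses have been studied in finite dimension by Drton (2009) and Sturma, Drton and Leung (2024). Donald (1997) and Fortuna (2008) gave nonparametric rank tests. The closest minimax results known to us are those of Comminges and Dalalyan (2013), whose null hypothesis is defined by one quadratic functional, and of Cai and Tan (2017), who test a product restriction in two sparse Gaussian sequences. For $d=1$, the exponents in (1.2) occur in the estimation of even $L_r$ norms, with $r=2\mu$ (Lepski, Nemirovski and Spokoiny (1999)). To our knowledge, their connection with the geometry of a null model is new.

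Several of our tools are borrowed. Expansion around a pilot estimator comes from Birgé and Massart (1995). Truncated products of multiresolution terms were used by Kerkyacharian and Picard (1996) and Robins et al. (2008). Lower bounds by moment matching follow Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). What we add is a normalization of $F$ that works uniformly near singular points, and an algebraic construction of least favourable priors that matches it.

Section 2 defines the test, Section 3 states the results and Section 4 applies them. Section 5 contains the assumptions and proofs.

## 2. The test statistic

Fix an integer $\mu\ge1$. We suppose that $m$ takes values in a known cube $\mathcal K=[-M,M]^k$ and that $F$ vanishes on $\mathcal S$. In this section and in Theorem 3.1, $\mathcal S$ and $F$ may depend on $x$; we suppress that argument. The $a$th derivative of $F$ is the $a$-linear map $D^aF$. Euclidean norms are written $|\cdot|$, and $\|\cdot\|$ is the $L_2$ norm on $[0,1]^d$. Put

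$$\eta_n=\rho_{n,\mu}/\delta_n,\qquad \tau_n=\delta_n\eta_n^\mu,\qquad j_0=\lceil s^{-1}\log_2\delta_n^{-1}\rceil,\qquad J=\lceil s^{-1}\log_2\eta_n^{-1}\rceil .$$

A cube of *level* $j$ is a dyadic cube of side $2^{-j_0-j}$. Split the sample into $6\mu+1$ blocks of size $\lfloor n/(6\mu+1)\rfloor$. For block $b$ and $0\le j\le\mu J$, let $\hat m_j^b$ be the least squares fit of a polynomial of degree less than $s$ on each cube of level $j$, taken to be zero where it is not unique. For $s\le d/4$ we use instead the estimator in the proof of Lemma 5.1. The pilot estimator $\tilde m(x)$ is the coordinatewise median of $\hat m_0^b(x)$ over the last $4\mu+1$ blocks, truncated to $\mathcal K$.

The sensitivity of $F(m)$ to estimation error varies by orders of magnitude near a singular point. We therefore divide $F$ by

$$V(y)=\delta_n^{\mu-1}+\sum_{a=1}^{\mu-1}\delta_n^{a-1}|D^aF(y)|,$$

and aim to estimate the residual curve $R(x)=F\{m(x)\}/V\{\tilde m(x)\}$. Define the increments $Z_0^b=\hat m_0^b-\tilde m$ and $Z_j^b=\hat m_j^b-\hat m_{j-1}^b$ for $j\ge1$. For $\mathbf j=(j_1,\dots,j_a)$ write $|\mathbf j|=\sum_i j_i$ and $j^*=\max_i j_i$, and let

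$$\mathcal I_a=\big\{\mathbf j\in\{0,\dots,\mu J\}^a:\ |\mathbf j|\le \mu J+\tfrac14(j^*-J)_+\big\}.$$

Our estimator of $R$ is the truncated Taylor expansion

$$\hat R=\frac1{V(\tilde m)}\Big\{F(\tilde m)+\sum_{a=1}^{\mu}\frac1{a!}\sum_{\mathbf j\in\mathcal I_a}D^aF(\tilde m)\big[Z^1_{j_1},\dots,Z^a_{j_a}\big]\Big\}. \tag{2.1}$$

Let $\hat R'$ be defined in the same way from blocks $\mu+1,\dots,2\mu$. The test statistic is

$$T_n=\int \hat R(x)^{\mathrm T}\hat R'(x)\,dx .$$

For $\mu=1$, (2.1) reduces to $F(\tilde m)+DF(\tilde m)(\hat m^1_J-\tilde m)$. For $\mu\ge2$, the set $\mathcal I_a$ admits a very fine factor only in combination with coarse ones. The term $\frac14(j^*-J)_+$ serves to avoid logarithmic losses.

## 3. Main results

Assumptions (A.1)–(A.3) of Section 5 are in force throughout. They allow every $s>d/4$ when the design density is unknown, and every $s>0$ when it is known. For $\mathcal A\subset\mathcal K$, let $\mathcal P(\mathcal A)$ be the class of laws that satisfy them and whose regression function takes values in $\mathcal A$.

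Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The minimax separation $\rho_n^*(\mathcal A)$ is the infimum of those $\rho$ for which some test has, over $\mathcal P(\mathcal A)$, level $\alpha$ under (1.1) and power at least $1-\beta$ whenever $\Delta(m)\ge\rho$. All bounds hold for sufficiently large $n$, with constants $c,C>0$ free of $n$.

The upper bound uses the following condition on the equations.

**(R$_\mu$)** There is a constant $C_1$ such that, for all $y\in\mathcal A$ (and all $x$),

$$\operatorname{dist}^\mu(y,\mathcal S)+\sum_{a=1}^{\mu-1}\operatorname{dist}^a(y,\mathcal S)\,|D^aF(y)|\le C_1|F(y)| .$$

This is a Łojasiewicz inequality with exponent $\mu$, together with bounds on the lower derivatives. Section 4 verifies it for several families of models.

**Theorem 3.1.** *Assume (A.4) and fix $C_0\ge0$. There is a constant $\lambda$ such that the test rejecting when $T_n>\lambda\tau_n^2$ has the following properties.*

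*(i) It has level $\alpha$ over $\mathcal P(\mathcal K)$. More generally, it rejects with probability at most $\alpha$ whenever $\Delta(m)\le C_0\tau_n$ and, in case $\mu\ge2$, $\sup_x\operatorname{dist}\{m(x),\mathcal S\}\le\delta_n$.*

*(ii) If (R$_\mu$) holds on $\mathcal A$, it has power at least $1-\beta$ against every law in $\mathcal P(\mathcal A)$ with $\Delta(m)\ge C\rho_{n,\mu}$.*

**Remark 3.1 (Unknown multiplicity).** Part (i) does not use (R$_\mu$), and the test does not depend on $\mathcal A$. One may therefore run the tests for $\mu=1,\dots,\bar\mu$, each at level $\alpha/\bar\mu$. The combined test is valid on the whole model. It attains the faster rates automatically when $m$ avoids the worst singular points.

**Remark 3.2 (Calibration).** The constant $\lambda$ depends on the bounds in the assumptions. If it is replaced by any sequence $\lambda_n\to\infty$, the proof shows that the level tends to zero and the separation is multiplied by at most $C\lambda_n^{1/2}$.

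From now on $\mathcal S$ and $F$ are free of $x$. Let $y_0\in\mathcal S$ and $v\in R^k$. We call $v$

- an *inner direction of index $q$*, for an integer $q\ge1$, if there is a $C^\infty$ arc $\gamma:[0,t_0]\to\mathcal S$ with $\gamma(t)=y_0+t^qv+O(t^{q+1})$;
- a *straight* inner direction if $y_0+tv\in\mathcal S$ for all small $t\ge0$;
- an *outer direction* if $\liminf_{t\downarrow0}t^{-1}\operatorname{dist}(y_0+tv,\mathcal S)>0$.

**Theorem 3.2.** *Let $y_0\in\mathcal S$ be interior to $\mathcal A$. Let $\nu_0$ and $\nu_1$ be finitely supported probability measures on $R^k$ with the same moments of every degree less than $2\mu$. Suppose that some atom of $\nu_1$ is an outer direction. Suppose also that either all atoms of $\nu_0$ are straight inner directions, or all are inner directions of index $q$ and $s\ge qd/2$. Then $\rho_n^*(\mathcal A)\ge c\rho_{n,\mu}$.*

The two bounds meet under an algebraic condition. Call a homogeneous polynomial $G$ *real and reduced* if it is a product of pairwise non-proportional irreducible real polynomials, each of which takes both signs. We say that $y_0$ is a *real $\mu$-fold point* of $F$ if:

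- $F$ and its derivatives of order less than $\mu$ vanish at $y_0$;
- on some linear subspace $\mathcal L\subset R^k$ we have $F(y_0+v)=F_0(v)e$ for small $v$, where $e\ne0$ is a fixed vector and $F_0$ is real valued;
- $F_0(v)=G(v)+O(|v|^{\mu+1})$, where $G$ is real and reduced of degree $\mu$.

The point is *conical* if $F_0=G$. For a single equation one may take $\mathcal L=R^k$, and $G$ is then the first non-vanishing Taylor term of $F$.

**Theorem 3.3.** *Let $F$ be $C^\infty$ and $\mathcal S=F^{-1}(0)$. Suppose that (R$_\mu$) holds on $\mathcal A$ and that $F$ has a real $\mu$-fold point in the interior of $\mathcal A$. If this point is conical, or if $s\ge d/2$, then*

$$\rho_n^*(\mathcal A)\asymp n^{-2\mu s/\{4\mu s+(2\mu-1)d\}} .$$

The next theorem makes no reference to equations. A cone is a set that is invariant under multiplication by non-negative scalars.

**Theorem 3.4.** *For every non-empty closed set $\mathcal S$ we have $\rho_n^*(\mathcal K)\le C\delta_n$.*

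*(i) If $\mathcal S$ is a $C^2$ submanifold without boundary, has positive codimension and meets the interior of $\mathcal K$, then $\rho_n^*(\mathcal K)\asymp\rho_{n,1}$.*

*Suppose instead that, near an interior point $y_0$ of $\mathcal K$, the set $\mathcal S$ is the image of a closed cone $\mathcal C$ under a $C^\infty$ diffeomorphism taking $0$ to $y_0$. Assume that this map is a translation or that $s\ge d/2$.*

*(ii) If $\mathcal C$ is not a linear subspace, then $\rho_n^*(\mathcal K)\ge c\rho_{n,2}$.*

*(iii) If $\mathcal C$ is not the zero set of a polynomial, then $\rho_n^*(\mathcal K)=\delta_n n^{o(1)}$.*

Thus one singular point of this kind, however mild, rules out every rate between $\rho_{n,1}$ and $\rho_{n,2}$.

The standard way to build a test is to add up local likelihood ratios (Fan, Zhang and Zhang (2001), Chen and Van Keilegom (2009)). It can fail at singular points. Take $\mathcal S=\{y\in R^2:y_1y_2=0\}$, a uniform design and $N(0,\sigma_0^2I_2)$ errors that satisfy (A.1). Partition $[0,1]^d$ into cubes $Q$ of side $h$, with counts $N_Q$ and response means $\bar Y_Q$. The sum of the local likelihood ratio statistics is

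$$\Lambda_h=\sigma_0^{-2}\sum_Q N_Q\operatorname{dist}^2(\bar Y_Q,\mathcal S).$$

**Proposition 3.5.** *Let $h\to0$ and $nh^d\to\infty$, and compare $\Lambda_h$ with any non-random critical value that gives level $\alpha$. For every $\rho_n=o(\delta_n)$ there are alternatives satisfying (A.2), with $\Delta(m)\ge\rho_n$, against which the power tends to zero.*

The optimal rate for this hypothesis is $\rho_{n,2}$, which is smaller than $\delta_n$ by a power of $n$.

**Remark 3.3 (Scope).** We do not classify all singular sets; for example, the rate for branches that meet tangentially is left open. We take $s$ as known, and we do not treat an unknown design with $s\le d/4$. Our upper bounds concern $\Delta(m)$. The lower bounds also hold for the distance from $m$ to the smooth null functions, which is at least as large.

## 4. Examples

### 4.1. Mean–variance relations

Let $W$ be a real response with bounded conditional fourth moment. The hypothesis $\operatorname{Var}(W|X)=v\{E(W|X)\}$, with $v\in C^2$ known and the mean unspecified, is (1.1) for $Y=(W,W^2)$ and $F(y)=y_2-y_1^2-v(y_1)$. Since $\operatorname{dist}(y,\mathcal S)\le|F(y)|$, condition (R$_1$) holds. The test attains the rate $\rho_{n,1}$, although the mean can be estimated only at the slower rate $\delta_n$.

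### 4.2. Rank restrictions and weak identification

Let $m(x)$ be a $k_1\times k_2$ matrix, and let $\mathcal S$ consist of the matrices of rank at most $r<\min(k_1,k_2)$. Let $F$ list the minors of order $r+1$, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $y$. The Cauchy–Binet formula and the Eckart–Young theorem give

$$|F(y)|\ge\sigma_1\cdots\sigma_{r+1},\qquad \operatorname{dist}(y,\mathcal S)\le C\sigma_{r+1},\qquad |D^aF(y)|\le C\sigma_1\cdots\sigma_{r+1-a}\quad(1\le a\le r).$$

The last bound holds because the entries of $D^aF$ are zero or signed minors of order $r+1-a$.

Fix $0<c_*<M$. Put $\mathcal A_\mu=\{y\in\mathcal K:\sigma_{r+1-\mu}\ge c_*\}$ for $1\le\mu\le r$, and $\mathcal A_{r+1}=\mathcal K$. The three inequalities yield (R$_\mu$) on $\mathcal A_\mu$. Let $y_0$ be diagonal, with its first $r+1-\mu$ entries in $(c_*,M)$ and the others zero. Varying the next $\mu$ diagonal entries $t_1,\dots,t_\mu$ makes just one minor non-zero, and that minor is proportional to $t_1\cdots t_\mu$. So $y_0$ is a conical real $\mu$-fold point, and

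$$\rho_n^*(\mathcal A_\mu)\asymp\rho_{n,\mu},\qquad \mu=1,\dots,r+1 .$$

By Remark 3.1, a single test attains all these rates.

In an instrumental variable model with $r$ endogenous regressors and coefficients that vary with $x$, the overidentifying restrictions require the reduced-form matrix to have rank at most $r$. Strong identification corresponds to $\mu=1$. Each direction in which identification may fail raises $\mu$ by one.

### 4.3. Products, ties and other hyperbolic restrictions

A homogeneous polynomial $F$ of degree $\mu$ is *hyperbolic* in the direction $e$ if $F(e)\neq0$ and $t\mapsto F(y+te)$ has only real roots for every real $y$. We claim that $\rho_n^*(\mathcal K)\asymp\rho_{n,\mu}$ for every hyperbolic $F$ without repeated factors.

By Gårding (1959), $F$ is hyperbolic in every direction $e'$ near $e$. For $y\notin\mathcal S$ we can therefore write

$$F(y+te')=F(y)\prod_{i=1}^\mu(1-t/t_i),\qquad |t_i||e'|\ge\operatorname{dist}(y,\mathcal S).$$

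Hence $|D^aF(y)[e',\dots,e']|\le C|F(y)|\operatorname{dist}^{-a}(y,\mathcal S)$ for $a\le\mu$. The norm of a symmetric multilinear form is controlled by its diagonal values on a ball, and $D^\mu F$ is a non-zero constant. This proves (R$_\mu$). Each irreducible factor of $F$ has simple real roots on a generic line in the direction $e$, so it takes both signs. The origin is thus a conical real $\mu$-fold point.

Products of distinct linear forms are hyperbolic. The no-mediation hypothesis $m_1(x)m_2(x)\equiv0$ therefore has rate $n^{-4s/(8s+3d)}$. The hypothesis that at each $x$ some two of the $k$ curves agree has $\mu=k(k-1)/2$.

### 4.4. Ordinary singular points

Let $F$ be real valued and $C^\infty$, with $\nabla F\ne0$ on $\mathcal S\cap\mathcal K$ except at finitely many interior points. Suppose that at each of these the first non-vanishing Taylor term $G$ is real and reduced, and that $\nabla G\neq 0$ at the non-zero real zeros of $G$. Let $\mu$ be the largest degree of these terms. A plane curve whose smooth branches cross with distinct tangents is an example.

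Place one singular point at the origin and let $\mu'=\deg G$. As $t\downarrow0$, the function $t^{-\mu'}F(t\,\cdot)$ converges to $G$ in $C^1$ on bounded sets. If it is small at a point of the unit sphere, its gradient is bounded away from zero nearby, so it has a zero within a constant multiple of its absolute value. It follows that $|F(y)|\ge c|y|^{\mu'-1}\operatorname{dist}(y,\mathcal S)$ near the origin. Also $|D^aF(y)|\le C|y|^{(\mu'-a)_+}$ and $\operatorname{dist}(y,\mathcal S)\le|y|$. Away from the singular points, $|F|\ge c\operatorname{dist}(\cdot,\mathcal S)$. These bounds give (R$_\mu$), so $\rho_n^*(\mathcal K)\asymp\rho_{n,\mu}$ for $s\ge d/2$.

### 4.5. Inequalities, kinks and cusps

The orthant and the set $\{y_3=\min(y_1,y_2)\}$ are cones that are not zero sets of polynomials. Their rate is $\delta_nn^{o(1)}$ by Theorem 3.4(iii). For positivity this is known in a sharper form (Juditsky and Nemirovski (2002)).

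The cusp $\{y_2^2=y_1^3\}$ shows that (R$_\mu$) cannot be replaced by a bound on the multiplicity. At the origin, the vectors $(v_1,0)$ with $v_1\ge0$ are inner directions of index 2, and $(-1,0)$ is an outer direction. Every polynomial that vanishes on the former vanishes at the latter. Lemma 5.5 and Theorem 3.2 then give the rate $\delta_nn^{o(1)}$ for $s\ge d$, although the multiplicity is only two.

### 4.6. Models with further parameters

Suppose that $\mathcal S$ and $F$ also depend on a finite- or infinite-dimensional parameter $\vartheta$, with (A.4) and (R$_\mu$) holding uniformly in $\vartheta$. Estimate $\vartheta$ from half of the data and test the fitted model on the other half. The power statement holds when $m$ is separated from the model for every $\vartheta$. The level increases by at most the probability that the fitted model violates the tolerance in Theorem 3.1(i). Note that $n^{1/2}\tau_n\to\infty$.

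For $\mathcal S=\{m(x,\theta,g)\}$ and $\mu=1$, an $L_2$ error of order $\rho_{n,1}$ suffices. This recovers Ingster's rate for partially linear, single-index and additive models with $d\ge2$, whenever they are fitted at the univariate rate $n^{-s/(2s+1)}$.

## 5. Assumptions and proofs

*Assumptions.* The constants $s,L,M,\sigma>0$ and $0<c_f\le1\le C_f$ are fixed.

(A.1) $X$ has a density $f$ on $[0,1]^d$ with $c_f\le f\le C_f$, and $E\{|Y-m(X)|^2|X\}\le\sigma^2$.

(A.2) $m$ takes values in $\mathcal K$. Its partial derivatives of order $\lceil s\rceil-1$ are Hölder continuous with exponent $s-\lceil s\rceil+1$ and constant $L$.

(A.3) Either $s>d/4$, or $f$ is a fixed and known density.

(A.4) $\mathcal S$ is closed and non-empty. The map $F$ vanishes on $\mathcal S$ and is $C^{\mu+1}$, with derivatives of orders $0,\dots,\mu+1$ bounded on $[-M-1,M+1]^k$. If $\mathcal S$ and $F$ depend on $x$, they do so measurably and the bounds are uniform.

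We drop the subscript $n$ from $\delta_n,\eta_n,\tau_n$. Put $N=2^{j_0d}$ and $\kappa=4\mu s+(2\mu-1)d$. The definitions give

$$\delta\asymp2^{-j_0s}\asymp(N/n)^{1/2},\qquad \eta\asymp2^{-Js},\qquad N\asymp2^{J\kappa}. \tag{5.1}$$

Since $\kappa\ge\mu(4s+d)$, we have $\delta\asymp2^{-J\kappa s/d}\le C\eta^\mu$, that is,

$$\delta^2\le C\tau. \tag{5.2}$$

Let $U(x)=1+|\tilde m(x)-m(x)|/\delta$.

**Lemma 5.1.** *There are a $\sigma$-field $\mathcal X$ and an event $\mathcal E\in\mathcal X$, whose probability tends to one uniformly over $\mathcal P(\mathcal K)$, with the following properties. Given $\mathcal X$, fits from different blocks are independent, and so are fits on disjoint cubes. On $\mathcal E$, for all $b$, $x$ and $j\le\mu J$,*

$$|E\{\hat m^b_j(x)|\mathcal X\}-m(x)|\le C\delta2^{-js},\qquad \operatorname{tr}\operatorname{Var}\{\hat m^b_j(x)|\mathcal X\}\le C\delta^22^{jd},\qquad E\{U(x)^{4\mu}|\mathcal X\}\le C .$$

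**Proof.** First let $s>d/4$, and let $\mathcal X$ be generated by the $X_i$. A cube $Q$ of level $j\le\mu J$ has volume $v$ satisfying $nv\ge c2^{J(2s\kappa/d-\mu d)}$. This is a positive power of $n$, because $2s\kappa/d>\kappa/2>\mu d$.

Let $\psi$ be the vector of monomials of degree less than $s$, in coordinates that map $Q$ onto the unit cube. The eigenvalues of $v^{-1}E\{\psi(X)\psi(X)^{\mathrm T}I(X\in Q)\}$ lie between two positive constants. By Bernstein's inequality and a union bound over $O(n)$ cubes, the same is true of all the empirical versions on an event $\mathcal E$ whose probability tends to one.

On $\mathcal E$ we have $\hat m_j^b(x)=\sum_iw_i(x)Y_i$, where at most $Cnv$ weights are non-zero and each is bounded by $C/(nv)$. The weights reproduce polynomials of degree less than $s$. The bias is therefore at most $Cv^{s/d}$ and the variance at most $C/(nv)$. By (5.1), these are the stated bounds.

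If $s\le d/4$, so that $f$ is known, draw the block sizes as independent Poisson variables with mean $n'=n/(12\mu+2)$. Their sum exceeds $n$ with probability tending to zero. We accept $H_0$ in that case, and so may argue as if an infinite sample were available. Let $K_j$ be the kernel of the $L_2$ projection onto polynomials of degree less than $s$ on the cubes of level $j$, and put

$$\hat m_j^b(x)=\frac1{n'}\sum_{i\in\text{block }b}K_j(x,X_i)\,Y_i/f(X_i).$$

Its mean is the projection of $m$, and its variance is at most $C/(nv)$. Independence over disjoint cubes is the Poisson property. Here $\mathcal X$ is trivial.

Finally, truncation to $\mathcal K$ does not increase the error of the pilot. A coordinate of the median has error above $u\delta$ only if $2\mu+1$ of the $4\mu+1$ independent fits do. By Chebyshev's inequality, this has conditional probability at most $Cu^{-4\mu-2}$, which gives the last bound. □

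**Lemma 5.2.** *For $1\le a\le\mu$, with $\mathbf j$ ranging over $\{0,\dots,\mu J\}^a$,*

$$\sum_{\mathbf j\notin\mathcal I_a}2^{-s|\mathbf j|}\le C2^{-\mu Js},\qquad \sum_{\mathbf j\in\mathcal I_a}2^{d(2|\mathbf j|-j^*)/4}\le C2^{(2\mu-1)Jd/4}.$$

**Proof.** Write $j^*=J+t$ and $r=\sum_i(j^*-j_i)$. Then $|\mathbf j|\le\mu(J+t)-r$, and at most $(r+1)^\mu$ indices share given values of $t$ and $r$.

If $\mathbf j\notin\mathcal I_a$, then $\mu t-r>t_+/4$, so $t\ge1$ and $r<\mu t$. The first sum is thus at most $2^{-\mu Js}\sum_{t\ge1}(\mu t)^\mu2^{-st/4}$.

For $\mathbf j\in\mathcal I_a$ put $w=2|\mathbf j|-j^*-(2\mu-1)J$. We always have $w\le(2\mu-1)t-2r$. For $t>0$, the definition of $\mathcal I_a$ also gives $w\le-t/2$. Use the first inequality when $t\le0$. When $t>0$, average the two with weights $1/(8\mu)$ and $1-1/(8\mu)$. In both cases $w\le-(|t|+r)/(4\mu)$, so $\sum_{\mathbf j\in\mathcal I_a}2^{dw/4}$ is bounded. □

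**Lemma 5.3.** *Let $y,y'\in\mathcal K$ and $t=\operatorname{dist}(y,\mathcal S)/\delta$. Then:*

*(a) $|D^aF(y)|/V(y)\le C\delta^{1-a}$ for $1\le a\le\mu$;*

*(b) $V(y')\le C(1+|y-y'|/\delta)^{\mu-1}V(y)$;*

*(c) $|F(y)|/V(y)\le C\delta t$ if $t\le1$ or $\mu=1$;*

*(d) $|F(y)|/V(y)\ge c\,\delta\min(t,t^\mu)$ if (R$_\mu$) holds at $y$.*

**Proof.** Part (a) follows from the definition of $V$ and the boundedness of $D^\mu F$. For (b), Taylor's formula gives, with $u=|y-y'|/\delta$ and $1\le a<\mu$,

$$\delta^{a-1}|D^aF(y')|\le C\sum_{l=a}^{\mu-1}\delta^{l-1}|D^lF(y)|\,u^{l-a}+C\delta^{\mu-1}u^{\mu-a}.$$

For (c) with $\delta t\le1$, expand $F$ around $y$ and evaluate at a nearest point of $\mathcal S$. This gives

$$|F(y)|\le\sum_{a=1}^{\mu-1}|D^aF(y)|(\delta t)^a+C(\delta t)^\mu,$$

which suffices. If $\mu=1$ and $\delta t>1$, use the boundedness of $F$. For (d) with $t>0$, condition (R$_\mu$) gives $V(y)\le C_1|F(y)|\,\delta^{-1}\max_{1\le a\le\mu}t^{-a}$. □

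**Lemma 5.4.** *For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all large $n$ and every law in $\mathcal P(\mathcal K)$, with probability at least $1-\epsilon$,*

$$\tfrac12\|R\|^2-C_\epsilon\tau^2\le T_n\le\tfrac32\|R\|^2+C_\epsilon\tau^2 .$$

**Proof.** Work on $\mathcal E$. Let $E_*$ denote expectation given $\mathcal X$ and the pilot blocks. Put

$$\bar Z_j^b=E_*Z_j^b,\qquad \bar R=E_*\hat R,\qquad A_a=\frac{D^aF(\tilde m)}{a!\,V(\tilde m)},\qquad \Omega=\int U^{4\mu}\ge1 .$$

By Lemmas 5.1 and 5.3(a),

$$|A_a|\le C\delta^{1-a},\qquad |\bar Z_j^b|\le C\delta2^{-js}U,\qquad \Big|\sum_{j=0}^{\mu J}\bar Z_j^b-(m-\tilde m)\Big|\le C\delta\eta^\mu. \tag{5.3}$$

*Bias.* As the blocks are independent, $\bar R$ is given by (2.1) with each $Z_j^b$ replaced by $\bar Z_j^b$. We pass from $\bar R$ to $R$ in three steps.

1. Restoring the indices outside $\mathcal I_a$ changes $\bar R$ by at most $C\tau U^\mu$, by (5.3) and Lemma 5.2.
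2. The sums over $\mathbf j$ now factorize. Replacing each $\sum_j\bar Z_j^b$ by $m-\tilde m$ costs at most $C\tau U^{\mu-1}$.
3. What remains is the Taylor polynomial of degree $\mu$ of $F(m)$ around $\tilde m$, divided by $V(\tilde m)$. It differs from $R$ by at most $C\delta^{1-\mu}(\delta U)^{\mu+1}$, which is at most $C\tau U^{\mu+1}$ by (5.2).

Since $2\mu+2\le4\mu$, we obtain

$$\|\bar R-R\|\le C\tau\,\Omega^{1/2}. \tag{5.4}$$

*Fluctuation.* By multilinearity, $\hat R-\bar R$ is a sum of terms $\xi=A_a[W_1,\dots,W_a]$, indexed by $a$, by $\mathbf j\in\mathcal I_a$ and by a non-empty set $B\subset\{1,\dots,a\}$. Here $W_i=Z^i_{j_i}-\bar Z^i_{j_i}$ for $i\in B$, and $W_i=\bar Z^i_{j_i}$ otherwise. Write $S_B=\sum_{i\in B}j_i$ and $j_B=\max_{i\in B}j_i$. Independence of the blocks gives

$$E_*|\xi(x)|^2\le C\delta^2\,2^{dS_B}U(x)^{2\mu}.$$

Let $\Gamma(x,x')=E_*\{\xi(x)\xi(x')^{\mathrm T}\}$, and choose $i\in B$ with $j_i=j_B$. If $x$ and $x'$ lie in different cubes of level $(j_B-1)_+$, then $W_i(x)$ and $W_i(x')$ are centred and independent of each other and of the other factors. In that case $\Gamma(x,x')=0$. These cubes have volume at most $C2^{-dj_B}/N$. Applying the Cauchy–Schwarz inequality on each of them, we bound the Hilbert–Schmidt norm by

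$$\|\Gamma\|_{\rm HS}^2\le C\delta^4\,2^{d(2S_B-j_B)}N^{-1}\Omega\le C\delta^4\,2^{d(2|\mathbf j|-j^*)}N^{-1}\Omega .$$

The second inequality is clear if $j_B=j^*$. Otherwise it follows from $|\mathbf j|\ge S_B+j^*$. Summing over all terms and using Lemma 5.2 and (5.1),

$$\sum_\xi\|\Gamma\|_{\rm HS}^{1/2}\le C\delta N^{-1/4}2^{(2\mu-1)Jd/4}\Omega^{1/4}\le C\tau\,\Omega^{1/4}. \tag{5.5}$$

*Conclusion.* Bounds (5.4) and (5.5) also hold for $\hat R'$, which is conditionally independent of $\hat R$. For a fixed function $g$, and terms $\xi$ and $\xi'$ of the two estimators,

$$E_*\langle g,\xi\rangle^2\le\|g\|^2\|\Gamma\|_{\rm HS},\qquad E_*\langle\xi,\xi'\rangle^2\le\|\Gamma\|_{\rm HS}\|\Gamma'\|_{\rm HS}.$$

Expanding $T_n=\langle\bar R+\sum\xi,\ \bar R'+\sum\xi'\rangle$ now gives

$$E_*\big|T_n-\|R\|^2\big|\le C\,\Omega\,(\tau\|R\|+\tau^2).$$

Also $E(\Omega|\mathcal X)\le C$ by Lemma 5.1. Two applications of Markov's inequality show that $|T_n-\|R\|^2|\le C'_\epsilon(\tau\|R\|+\tau^2)$ with probability at least $1-\epsilon$. The lemma follows. □

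**Proof of Theorem 3.1.** Let $t(x)=\operatorname{dist}\{m(x),\mathcal S\}/\delta$. Under the conditions of (i), Lemma 5.3(b) and (c) give $|R|\le CU^{\mu-1}\delta t$. Hence $E(\|R\|^2|\mathcal X)\le CC_0^2\tau^2$ on $\mathcal E$. Markov's inequality and Lemma 5.4 yield (i) for a sufficiently large $\lambda$.

For (ii), put $\varphi=\min(t^2,t^{2\mu})$. Lemma 5.3(b) and (d) give $|R|^2\ge c\delta^2U^{2-2\mu}\varphi$. By Lemma 5.1, on $\mathcal E$,

$$E\Big\{\int\varphi\, I(U>u)\,\Big|\,\mathcal X\Big\}\le Cu^{-1}\int\varphi .$$

For a large constant $u$, the set $\{U\le u\}$ therefore carries half of $\int\varphi$ with probability at least $1-\beta/2$. On that event, $\|R\|^2\ge c\delta^2\int\varphi$.

Suppose that $\Delta(m)\ge C_2\rho_{n,\mu}$ with $C_2^2\ge2$, so that $\int t^2\ge C_2^2\eta^2$. One of the sets $\{t>1\}$ and $\{t\le1\}$ carries half of this integral. In the first case $\int\varphi\ge C_2^2\eta^2/2$. In the second, Jensen's inequality gives $\int\varphi\ge(C_2^2\eta^2/2)^\mu$. Either way $\int\varphi\ge C_2^2\eta^{2\mu}/2$, and so $\|R\|^2\ge cC_2^2\tau^2$. For $C_2$ large enough, Lemma 5.4 with $\epsilon=\beta/2$ gives $T_n>\lambda\tau^2$ with probability at least $1-\beta$. □

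**Proof of Theorem 3.2.** Fix an admissible design density. Replace $\nu_0$ and $\nu_1$ by their averages with the point mass at the origin, which preserves the hypotheses. To each atom $v$ of $\nu_0$ attach its arc $\gamma_v^0$, taken to be constant for $v=0$. To each atom of $\nu_1$ attach $\gamma_v^1(t)=y_0+t^qv$. In the straight case take $q=1$.

Let $\ell=2\mu$, $h^{-1}=\lceil\rho_{n,\mu}^{-1/s}\rceil$ and $\varrho=c_0h^s$, where $c_0\le1$ will be chosen small. The constants below do not depend on $c_0$. We have

$$\zeta:=nh^d\varrho^2\asymp c_0^2h^{d/\ell}.$$

*The priors.* Partition $[0,1]^d$ into cubes $Q=x_Q+[0,h]^d$. Let $\phi$ be a $C^\infty$ function with compact support in $(0,1)^d$, with $0\le\phi\le1$ and $\phi=1$ on some open set. Under prior $\iota\in\{0,1\}$, draw the $v_Q$ independently from $\nu_\iota$, and set

$$m(x)=\gamma^\iota_{v_Q}\big[\varrho^{1/q}\phi\{(x-x_Q)/h\}\big],\qquad x\in Q.$$

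In the rescaled variable on $Q$,

$$m-y_0=\varrho\,(\phi^qv_Q+\omega\chi), \tag{5.6}$$

where $\omega=0$ in the straight case and $\omega=\varrho^{1/q}$ otherwise. The function $\chi$ is smooth, vanishes outside the support of $\phi$, and has derivatives bounded uniformly in $n$. Derivatives of $m$ of order $r\ge1$ are thus $O(\varrho h^{-r})$, and the Hölder constant in (A.2) is at most $Cc_0$. So (A.2) holds for small $c_0$, and $m$ takes values in $\mathcal A$ for large $n$.

Under prior 0, hypothesis (1.1) holds. Under prior 1, with probability tending to one, a fixed fraction of the $v_Q$ equal the outer direction. Then $\Delta(m)\ge c\varrho$.

*The responses.* Let $\sigma_0=\sigma/\sqrt k$ and $u=(m-y_0)/\sigma_0$. Put $Y=y_0+\sigma_0W$, where $W\in\{-1,1\}^k$ has conditional mass function $2^{-k}\{1+u(X)^{\mathrm T}w\}$. For large $n$ this is a valid law, with regression function $m$, and it satisfies (A.1).

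Given the design, the cubes are independent under both priors. In a cube $Q$, the mixture likelihood ratio with respect to $u\equiv0$ is

$$p_\iota=\int\prod_{X_i\in Q}\{1+u^\iota_v(X_i)^{\mathrm T}W_i\}\,d\nu_\iota(v),$$

where $u_v^\iota$ is the function $u$ obtained when $v_Q=v$. The atom at the origin gives $p_0\ge1/2$. The coordinates of the $W_i$ are independent signs when $u\equiv0$. Hence the chi-squared divergence of mixture 1 from mixture 0 in $Q$ is at most

$$2\sum_{r\ge1}\frac1{r!}\sum_{i_1,\dots,i_r}\Big|\int\bigotimes_{l=1}^ru^1_v(X_{i_l})\,d\nu_1(v)-\int\bigotimes_{l=1}^ru^0_v(X_{i_l})\,d\nu_0(v)\Big|^2, \tag{5.7}$$

where the inner sum runs over distinct indices of points in $Q$.

Each square in (5.7) is at most $(C\varrho^2)^r$. For $r<\ell$, the leading terms in (5.6) cancel because the moments agree, and the square is at most $C\omega^2\varrho^{2r}$. The expected number of $r$-tuples is at most $(C_fnh^d)^r$.

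The Kullback–Leibler divergence is bounded by the chi-squared divergence, and it adds over cubes given the design. For the full samples it is therefore at most

$$Ch^{-d}(\omega^2\zeta+\zeta^\ell)\le C\omega^2h^{-d+d/\ell}+Cc_0^{2\ell}.$$

The first term vanishes in the straight case. It tends to zero when $s\ge qd/2$, since then $\omega^2\le h^d$. By Pinsker's inequality, the total variation distance between the two mixtures is less than $(1-\alpha-\beta)/2$ for small $c_0$ and large $n$. Consequently no test of level $\alpha$ has power $1-\beta$ against all alternatives with $\Delta(m)\ge c\varrho$. □

When $s\ge d/4$, the same lower bound holds with $N(0,\sigma_0^2I_k)$ errors. In that case (5.7) is valid with the inner sum over all $r$-tuples. Their expected number is at most $(C_fnh^d+r)^r\le r!\,(Cnh^d)^r$, because $nh^d\ge c$, and the rest of the proof is unchanged.

The next lemma supplies the measures required by Theorem 3.2.

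**Lemma 5.5.** *Let $\mathcal Z$ and $\mathcal O\neq\emptyset$ be subsets of a finite-dimensional real vector space. Suppose that every polynomial of degree less than $\ell$ that vanishes on $\mathcal Z$ and is non-negative on $\mathcal O$ also vanishes on $\mathcal O$. Then there are finitely supported probability measures $\nu_0$ and $\nu_1$, with equal moments of every degree less than $\ell$, such that $\nu_0(\mathcal Z)=1$ and $\nu_1(\mathcal O)>0$.*

**Proof.** Let $\mathcal V$ be the space of polynomials of degree less than $\ell$ that vanish on $\mathcal Z$. Consider the convex hull, in the dual of $\mathcal V$, of the evaluations at points of $\mathcal O$. In finite dimension, a point outside a non-empty convex set can be properly separated from it (Rockafellar (1970), Theorem 11.3). If the hull did not contain zero, some element of $\mathcal V$ would thus be non-negative on $\mathcal O$ and positive at one of its points, contrary to the hypothesis.

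Hence some finitely supported probability measure $\pi$ on $\mathcal O$ annihilates $\mathcal V$. The annihilator of $\mathcal V$ is spanned by the evaluations at points of $\mathcal Z$. So $\pi=\pi_+-\pi_-$ on polynomials of degree less than $\ell$, for finitely supported positive measures $\pi_\pm$ on $\mathcal Z$. The measures $\pi_+$ and $\pi+\pi_-$ have the same total mass, and normalizing them gives $\nu_0$ and $\nu_1$. □

**Proof of Theorem 3.3.** The upper bound is Theorem 3.1. For the lower bound, put

$$\mathcal Z=\{v\in\mathcal L:G(v)=0,\ \nabla G(v)\ne0\},\qquad \mathcal O=\{v\in\mathcal L:G(v)\ne0\}.$$

*Directions.* The function $t^{-\mu}F_0(tw)$ extends smoothly to $t=0$, where it equals $G(w)$. For $v\in\mathcal Z$, the implicit function theorem gives a smooth $w(t)$ with $w(0)=v$ and $F_0\{tw(t)\}=0$. So $v$ is an inner direction of index 1, and it is straight in the conical case.

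Next, $t^{-\mu}F(y_0+tw)$ converges uniformly for bounded $w\in R^k$ to a polynomial, whose value at $v\in\mathcal O$ is $G(v)e\ne0$. Thus $F(y_0+tw)\neq0$ for small $t>0$ and all $w$ near $v$. So every $v\in\mathcal O$ is an outer direction.

*Divisibility.* We claim that $G$ divides every polynomial $H$ on $\mathcal L$ that vanishes on $\mathcal Z$. Write $G=\prod_iG_i$ with $G_i$ irreducible, and choose a partial derivative $\partial G_i$ that is not identically zero. The polynomial $H\,\partial G_i\prod_{j\ne i}G_j$ vanishes at every real zero of $G_i$.

An irreducible real polynomial that takes both signs divides every polynomial vanishing on its real zeros (Bochnak, Coste and Roy (1998), Theorem 4.5.1). Since $G_i$ divides neither $\partial G_i$ nor any other $G_j$, it divides $H$. This proves the claim.

*Moment matching.* Let $P$ have degree less than $2\mu$, vanish on $\mathcal Z$ and be non-negative on $\mathcal O$. By the claim, $P=GH$. As $G$ takes both signs near each point of $\mathcal Z$, the polynomial $H$ vanishes on $\mathcal Z$. By the claim again, $G^2$ divides $P$, which forces $P=0$. Lemma 5.5 applies with $\ell=2\mu$, and Theorem 3.2 completes the proof. □

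**Proof of Theorem 3.4.** The test that rejects when $\Delta(\tilde m)>C\delta$ gives the general upper bound, because $|\Delta(\tilde m)-\Delta(m)|\le\|\tilde m-m\|=O_p(\delta)$ uniformly.

(i) Cover $\mathcal K$ by finitely many balls $B_i$ of two kinds. For the first kind, $\mathcal S$ misses the doubled ball, and we put $F_i=1$. For the second, $\mathcal S$ is the zero set in the doubled ball of a $C^2$ submersion $F_i$, with $\operatorname{dist}(\cdot,\mathcal S)\le C|F_i|$ on $B_i$. Take smooth cut-off functions $\chi_i$ equal to one on $B_i$ and supported in the doubled balls. Then $F=(\chi_iF_i)_i$ satisfies (A.4) and (R$_1$), and Theorem 3.1 gives the upper bound. For the lower bound, apply Theorem 3.2 with $\nu_0$ the point mass at zero and $\nu_1$ uniform on $\{v,-v\}$, where $v$ is a normal vector.

For the remaining parts, replace $\mathcal C$ by a linear image so that the diffeomorphism has the identity as its derivative at zero. The elements of $\mathcal C$ are then inner directions of index 1, and they are straight for a translation. All other vectors are outer directions.

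(ii) Take $\mathcal Z=\mathcal C$ and $\mathcal O=\operatorname{span}(\mathcal C)\setminus\mathcal C$. A polynomial of degree at most three that vanishes on $\mathcal Z$ and is non-negative on $\mathcal O$ is non-negative on the span and zero at the origin. Its restriction to the span is therefore a positive semi-definite quadratic form. The kernel of this form is a subspace containing $\mathcal C$, so the form is zero. Apply Lemma 5.5 with $\ell=4$, and then Theorem 3.2.

(iii) The common zero set of all polynomials vanishing on $\mathcal C$ is the zero set of a single polynomial, namely the sum of squares of a finite set of generators. It must therefore contain a point $v\notin\mathcal C$. Lemma 5.5 applies with $\mathcal Z=\mathcal C$ and $\mathcal O=\{v\}$ for every $\ell$. Hence $\rho_n^*(\mathcal K)\ge c_\mu\rho_{n,\mu}$ for every $\mu$, and the exponents converge to that of $\delta_n$. □

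**Proof of Proposition 3.5.** The fraction of empty cubes tends to zero in probability. Summing over the other cubes,

$$\Lambda_h=\sum_Q\operatorname{dist}^2(b_Q+\xi_Q,\mathcal S),\qquad b_Q=\sigma_0^{-1}N_Q^{-1/2}\sum_{X_i\in Q}m(X_i),$$

where the $\xi_Q$ are independent standard normal vectors, independent of the design.

Under the null function $m\equiv(M,0)$, the first coordinate of $b_Q$ tends to infinity in probability. The non-negative difference $\sum_Q\xi_{Q2}^2-\Lambda_h$ then has expectation $o(h^{-d})$, so $h^d\Lambda_h\to1$ in probability. The critical value must therefore be at least $\{1-o(1)\}h^{-d}$.

Now take $m(x)=2\rho_n\psi(x)(1,1)$, with $\psi$ chosen as follows for a small constant $c$.

- If $\rho_n\le ch^s$, let $\psi(x)=\cos(2\pi x_1/h)$. This function has mean zero on each cube, so $E|b_Q|^2\le C\rho_n^2\to0$.
- Otherwise let $\psi\equiv1$. Then $E|b_Q|^2\le Cnh^d\rho_n^2\le Cn\rho_n^{2+d/s}\to0$.

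In both cases (A.2) holds and $\Delta(m)\ge\rho_n$. Since the distance function is Lipschitz, $h^d\Lambda_h$ converges in probability to $E\min(\xi_{Q1}^2,\xi_{Q2}^2)<1$. The power therefore tends to zero. □
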